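\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[The Josefson--Nissenzweig property: a short proof]{A short proof of the
characterization of $C_p$-spaces with the Josefson--Nissenzweig property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Banakh, K\k{a}kol and \'Sliwa says that $C_p(X)$ has the
Josefson--Nissenzweig property exactly when it has a complemented subspace,
or equivalently a quotient, isomorphic to $c_0$ with the pointwise topology.
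For pseudocompact $X$ it gives three further equivalent conditions.
We present a short self-contained proof of the whole theorem.
For an arbitrary Tychonoff space $X$, the projection comes from one recursion
and a Neumann series, and the converse follows from the Cauchy--Schwarz
inequality. This part needs no weak compactness, no Baire category argument
and no preliminary study of the supports of the measures.
The pseudocompact case is reduced to one density lemma.
\end{abstract}

\maketitle

\section{Introduction and the main problem}

Throughout, $X$ is a Tychonoff space, $C(X)$ is the vector space of its
continuous real functions, and $C_p(X)$ is $C(X)$ regarded as a subspace of
the product $\IR^X$.

In search of a pointwise counterpart of the Rosenthal--Lacey theorem on
quotients of Banach spaces $C(K)$, Banakh, K\k{a}kol and \'Sliwa \cite{BKS}
determined when $C_p(X)$ has $c_0$ as a quotient or as a complemented
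subspace. This happens precisely when some normalized sequence of finitely
supported measures on $X$ is weak$^*$ null. Their result, Theorem~\ref{t:main}
below, has become a standard tool; see for instance \cite{KMSZ} and \cite{KS2}.

We know of two ways of passing from the measures to a projection.
The original one \cite[Lemma~1]{BKS} uses the Eberlein--\v Smulian theorem,
the Schur theorem and Grothendieck's criterion of weak compactness. It then
thins out the sequence again and inverts an infinite triangular system by
direct estimates. The second goes through a structure theorem of Marciszewski,
Sobota and Zdomskyy \cite[Theorem~1.2]{MSZ}. They first make the supports
pairwise disjoint, using a subsequence splitting lemma and the fact that every
continuous function is bounded on the union of the supports. A further
construction makes this union discrete. From such a sequence the projection is
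easily obtained, as K\k{a}kol and \'Sliwa show in \cite[Section~3]{KS1}, where
the appeal to \cite{MSZ} is credited to Sobota.

The converse is proved in \cite{BKS} by establishing the boundedness property
of the supports just mentioned, and then applying the closed graph and open
mapping theorems to the completion of a space of restrictions. Other proofs of
the boundedness property appear in \cite[Proposition~4.1]{KMSZ} and in
\cite[Theorem~2.1]{KS2}; the latter uses the Baire and Banach--Steinhaus
theorems. One is led to ask:

\begin{problem}\label{pr}
Can the characterization be proved directly, without weak compactness and
without any structure theory of the supports?
\end{problem}

We show that it can. The theorem is not new; the contribution of this note is
the proof. The structure theorem of \cite{MSZ}, which carries additional
information, is neither used nor reproved.

As in \cite{BKS}, the space $c_0$ of real null sequences carries the topology
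induced by $\IR^\IN$, unless the supremum norm $\|\cdot\|_\infty$ is explicitly
mentioned. Subspaces are linear, and quotients are taken by closed subspaces.

\section{The main result}

The continuous linear functionals on $C_p(X)$ are the finite sums
$\mu=\sum_x\alpha_x\delta_x$ of multiples of evaluations at distinct points.
We call them \emph{measures} and write
$$\mu(\{x\})=\alpha_x,\qquad \supp(\mu)=\{x:\alpha_x\ne0\},\qquad
|\mu|(A)=\sum_{x\in A}|\alpha_x|\quad(A\subset X),$$
and $\|\mu\|=|\mu|(X)$. A sequence $(\mu_n)$ of measures is
\emph{weak$^*$ null} if $\mu_n(f)\to0$ for all $f\in C(X)$.

\begin{definition}[\cite{BKS}]
A \emph{JN-sequence} on $X$ is a weak$^*$ null sequence of measures of norm
one. If there is one, $C_p(X)$ has the \emph{Josefson--Nissenzweig property}
(JNP).
\end{definition}

Any weak$^*$ null sequence of measures whose norms do not tend to zero
witnesses the JNP: take a subsequence with norms bounded away from zero and
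normalize it.

\begin{theorem}[Banakh--K\k{a}kol--\'Sliwa]\label{t:main}
For every Tychonoff space $X$ these statements are equivalent:
\begin{enumerate}
\item[(1)] $C_p(X)$ has the JNP;
\item[(2)] some complemented subspace of $C_p(X)$ is isomorphic to $c_0$;
\item[(3)] some quotient of $C_p(X)$ is isomorphic to $c_0$;
\item[(3$'$)] some continuous linear operator maps $C_p(X)$ onto $c_0$.
\end{enumerate}
When $X$ is pseudocompact, each of the following is also equivalent to them:
\begin{enumerate}
\item[(4)] some infinite-dimensional complemented subspace of $C_p(X)$ is
metrizable;
\item[(5)] some infinite-dimensional complemented subspace of $C_p(X)$ is
separable;
\item[(6)] some infinite-dimensional quotient of $C_p(X)$ is Polishable.
\end{enumerate}
\end{theorem}

Here $X$ is \emph{pseudocompact} if all members of $C(X)$ are bounded, and a
locally convex space is \emph{Polishable} if its topology is contained in a
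separable Fr\'echet (complete, metrizable, locally convex) topology.
The numbering follows the first arXiv version of \cite{BKS}. Condition (3$'$)
comes from the journal version; compare \cite[Theorem~1.3]{KMSZ}.

Two ideas shorten the proof. For $(1)\Ra(2)$ we control the entire
JN-sequence by one finitely additive probability, an ultrafilter limit of the
variations $|\mu_n|$. Disjointly supported test functions can then be chosen
in a single recursion, and the measures themselves are never modified.
For $(3')\Ra(1)$ we multiply the given measures by the square of a suitable
function. This preserves weak$^*$ convergence to zero and raises the norms to
at least one, whether or not the function is bounded. We have not seen this
argument in the literature.

The rest is adapted from earlier work. The recursion is a gliding hump in the
tradition of Rosenthal \cite{Ro}, and ultrafilter limits of measures are a
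standard device. Lemma~\ref{l:nu}(a) is a version of an estimate in
\cite[Section~3]{MSZ}. Building the projection from disjointly supported
functions and a triangular matrix is the plan of \cite{BKS}. In the
pseudocompact case we also borrow from \cite{BKS} the passage to a compact
metrizable image of $X$, the use of the closed graph theorem, and the idea
behind Lemma~\ref{l:dense}. Only textbook results are used without proof.

\section{Proof of Theorem~\ref{t:main}}

Complete regularity will be used in the following form. If $A\subset X$ is
finite and misses a closed set $B$, then each function $A\to[-1,1]$ has a
continuous extension $X\to[-1,1]$ that vanishes on $B$. In particular,
disjoint finite sets have disjoint closed neighbourhoods.

In the first two lemmas $(\mu_n)$ is a JN-sequence on $X$. Fix a free
ultrafilter $\U$ on $\IN$ and put
$$\nu(A)=\lim_{\U}|\mu_n|(A)\qquad(A\subset X).$$
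Then $\nu$ is non-negative and finitely additive, and $\nu(X)=1$.

\begin{lemma}\label{l:nu}
\textup{(a)} Every finite set $F\subset X$ satisfies $\nu(F)\le\frac12$.

\textup{(b)} For each $\e>0$ there is a finite set $F\subset X$ such that every
finite set $A\subset X\setminus F$ has a closed neighbourhood $V$ with
$\nu(V)<\e$.
\end{lemma}

\begin{proof}
(a) Take a continuous $f:X\to[-1,1]$ whose value at each $x\in F$ is the sign
of $\lim_\U\mu_n(\{x\})$. Passing to the limit along $\U$ in
$$\mu_n(f)\ge\sum_{x\in F}f(x)\mu_n(\{x\})-|\mu_n|(X\setminus F)$$
gives $0\ge\nu(F)-(1-\nu(F))$.

(b) For a finite set $A$, let $w(A)$ be the infimum of $\nu(V)$ over the closed
neighbourhoods $V$ of $A$. If $A$ and $F$ are finite and disjoint, then each
closed neighbourhood of $A\cup F$ contains disjoint closed neighbourhoods of
$A$ and of $F$. Hence $w(A)+w(F)\le w(A\cup F)$. Since $w\le1$, we can choose
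$F$ with $w(F)>\sup w-\e$. Then $w(A)<\e$ for all finite
$A\subset X\setminus F$.
\end{proof}

\begin{lemma}\label{l:hump}
There are integers $n_1<n_2<\cdots$ and continuous functions
$\varphi_k:X\to[-1,1]$ such that, for every $k\in\IN$,
\begin{enumerate}
\item[(i)] $\varphi_i\varphi_k=0$ and $\mu_{n_i}(\varphi_k)=0$ for all $i<k$;
\item[(ii)] $\mu_{n_k}(\varphi_k)>\frac14$ and
$\sum_{i<k}|\mu_{n_k}(\varphi_i)|<\frac18$.
\end{enumerate}
\end{lemma}

\begin{proof}
Together with $n_k$ and $\varphi_k$ we choose a closed set $V_k$ such that
$\nu(V_k)<2^{-k-3}$ and $\varphi_k=0$ outside $V_k$. Suppose that this has been
done for all $i<k$. The closed set $C=\bigcup_{i<k}V_i$, which is empty if
$k=1$, has $\nu(C)<\frac18$. Take $F$ from Lemma~\ref{l:nu}(b) with
$\e=2^{-k-3}$, and add to it the finite sets $\supp(\mu_{n_i})$, $i<k$.
By Lemma~\ref{l:nu}(a), $\nu(C\cup F)<\frac34$. As $\U$ is free, some $n_k$,
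larger than all earlier indices, satisfies
$$|\mu_{n_k}|(C)<\tfrac18\qquad\text{and}\qquad
|\mu_{n_k}|(C\cup F)<\tfrac34.$$
The finite set $A=\supp(\mu_{n_k})\setminus(C\cup F)$ misses $F$, so it has a
closed neighbourhood $V_k$ with $\nu(V_k)<2^{-k-3}$. Choose a continuous
$\varphi_k:X\to[-1,1]$ that equals the sign of $\mu_{n_k}(\{x\})$ at each
$x\in A$ and vanishes on the closed set
$C\cup F\cup(X\setminus\operatorname{int}V_k)$.

Condition (i) holds because $\varphi_k$ vanishes on $C\cup F$. For the same
reason $\mu_{n_k}(\varphi_k)=|\mu_{n_k}|(A)>\frac14$. Finally, the function
$\sum_{i<k}|\varphi_i|$ is at most $1$ and vanishes outside $C$, whence
$\sum_{i<k}|\mu_{n_k}(\varphi_i)|\le|\mu_{n_k}|(C)<\frac18$.
\end{proof}

The last lemma is needed only for conditions (4)--(6).

\begin{lemma}\label{l:dense}
Let $X$ be pseudocompact and let $Z$ be a closed subspace of $C_p(X)$ of
infinite codimension. If $Z+D$ is dense in $(C(X),\|\cdot\|_\infty)$ for some
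countable set $D=\{g_1,g_2,\dots\}\subset C(X)$, then $C_p(X)$ has the JNP.
\end{lemma}

\begin{proof}
The subspace $Z+\lin\{g_1,\dots,g_n\}$ of $C_p(X)$ is closed and proper. By the
Hahn--Banach theorem, some measure $\mu_n$ of norm one vanishes on it.
Given $f\in C(X)$ and $\e>0$, find $z\in Z$ and $m\in\IN$ with
$\|f-z-g_m\|_\infty<\e$. Then $|\mu_n(f)|=|\mu_n(f-z-g_m)|<\e$ for all
$n\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implications $(2)\Ra(3)\Ra(3')$ are immediate.
\smallskip

$(1)\Ra(2)$. Apply Lemma~\ref{l:hump} to a JN-sequence and define
$$S:C_p(X)\to c_0,\quad
Sf=\Big(\frac{\mu_{n_k}(f)}{\mu_{n_k}(\varphi_k)}\Big)_{k\in\IN},$$
$$T:c_0\to C_p(X),\quad Ty=\sum_{k=1}^\infty y_k\varphi_k.$$
The operator $S$ is continuous, and its values lie in $c_0$ because the
denominators exceed $\frac14$. At each point of $X$ at most one $\varphi_k$ is
non-zero. So the series for $Ty$ converges uniformly, and $T$ is continuous
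for the pointwise topologies. By (i),
\begin{equation}\label{eq}
(STy)_k=y_k+\sum_{i<k}\frac{\mu_{n_k}(\varphi_i)}{\mu_{n_k}(\varphi_k)}\,y_i,
\tag{$*$}
\end{equation}
and (ii) now gives $\|STy-y\|_\infty\le\frac12\|y\|_\infty$. Therefore the
Neumann series $\sum_{j\ge0}(I-ST)^j$ inverts $ST$ on the Banach space
$(c_0,\|\cdot\|_\infty)$. By \eqref{eq} and induction, $y_k$ is a fixed linear
combination of the first $k$ coordinates of $STy$, so $(ST)^{-1}$ is continuous
for the pointwise topology as well. Thus $R=T(ST)^{-1}:c_0\to C_p(X)$ is
continuous and $SR=I$. It follows that $R$ is an isomorphic embedding and that
$RS$ is a continuous projection of $C_p(X)$ onto $R(c_0)$.
\smallskip

$(3')\Ra(1)$. Write the surjection as $f\mapsto(\lambda_n(f))_{n\in\IN}$. The
$\lambda_n$ are non-zero measures and form a weak$^*$ null sequence, so we are
done unless $\|\lambda_n\|\to0$. In that case surjectivity provides
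$f\in C(X)$ with
$$\lambda_n(f)=\sqrt{\|\lambda_n\|}\qquad\text{for all }n\in\IN.$$
The measures $\mu_n$ defined by $\mu_n(g)=\lambda_n(f^2g)$ again form a
weak$^*$ null sequence. Writing $\lambda_n=\sum_x\alpha_x\delta_x$, we obtain
from the Cauchy--Schwarz inequality
$$\|\lambda_n\|=\Big(\sum_x\alpha_xf(x)\Big)^2\le
\sum_x|\alpha_x|\cdot\sum_x|\alpha_x|f(x)^2=\|\lambda_n\|\cdot\|\mu_n\|.$$
Hence $\|\mu_n\|\ge1$ for all $n$, and $C_p(X)$ has the JNP.
\smallskip

From now on $X$ is pseudocompact. Since $c_0$ is metrizable and Polishable,
$(2)\Ra(4)$ and $(3)\Ra(6)$ are clear. It remains to prove
$(4)\Ra(5)\Ra(1)$ and $(6)\Ra(1)$.
\smallskip

$(4)\Ra(5)$. A metrizable subspace $E$ of $C_p(X)$ has a countable base at zero
consisting of sets $\{f\in E:|f|<\e\text{ on }F\}$ with $F$ finite. If $Y$ is
the union of these countably many sets $F$, then restriction to $Y$ embeds $E$
in the second countable space $\IR^Y$. So $E$ is separable.
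\smallskip

$(5)\Ra(1)$. Let $Z$ be the kernel of a continuous projection of $C_p(X)$ onto
an infinite-dimensional subspace $E$ with a dense subset $\{f_1,f_2,\dots\}$.
Let $D$ be the countable set of all polynomials in the functions $f_j$ with
rational coefficients. Since $C(X)=Z+E$, by Lemma~\ref{l:dense} it suffices to
show that every $f\in E$ is a uniform limit of members of $D$.

The image $K$ of the map $(f,f_1,f_2,\dots):X\to\IR\times\IR^\IN$ is
pseudocompact and metrizable, hence compact. Denote the coordinate functions
on $K$ by $t_0,t_1,t_2,\dots$. If $f_j(x)=f_j(x')$ for all $j$, then
$f(x)=f(x')$, because $f$ lies in the pointwise closure of the set of the
$f_j$. Thus $t_1,t_2,\dots$ separate the points of $K$. By the
Stone--Weierstrass theorem, $t_0$ is a uniform limit on $K$ of polynomials in
$t_1,t_2,\dots$, whose coefficients may be taken rational. Composing with the
map $X\to K$ gives the required approximation of $f$.
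\smallskip

$(6)\Ra(1)$. Let $q:C_p(X)\to E=C_p(X)/Z$ be the quotient map onto an
infinite-dimensional Polishable space, and let $\tau$ be a stronger separable
Fr\'echet topology on $E$. The graph of $q$ is closed in $C_p(X)\times E$,
hence also in $(C(X),\|\cdot\|_\infty)\times(E,\tau)$. By the closed graph and
open mapping theorems, the surjection $q:(C(X),\|\cdot\|_\infty)\to(E,\tau)$
is open. Choose a countable set $D\subset C(X)$ with $q(D)$ dense in
$(E,\tau)$. Preimages of dense sets under open maps are dense, so
$Z+D=q^{-1}(q(D))$ is dense in $(C(X),\|\cdot\|_\infty)$, and
Lemma~\ref{l:dense} applies.
\end{proof}

\end{document}
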